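\documentclass[11pt]{amsart}

\usepackage{amssymb}

\def\RR{\mathbb{R}}
\def\supp{\mathrm{supp}\,}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\def\vphi{\varphi}
\def\eps{\varepsilon}
\def\M{\mathcal{M}}
\def\one{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Non local combustion systems]{Existence of fronts and a flammability limit in non local combustion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct traveling fronts for the thermo-diffusive system with fractional diffusion and arbitrary Lewis number. For Lewis numbers less than one, the construction requires the ignition temperature to be below an explicit threshold. We prove that this threshold, which has no counterpart for ordinary diffusion, is optimal, and that it replaces the adiabatic temperature in the high activation energy limit.
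\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study flame fronts in a premixed gas in which heat and fuel are transported by long jumps. The temperature $T$ and the fuel fraction $Y$ solve the thermo-diffusive system
\begin{equation}\label{eq:sys}
\left\{
\begin{array}{l}
T_t+(-\partial_{xx})^\alpha T=Yf(T)\\[3pt]
Y_t+\Lambda(-\partial_{xx})^\alpha Y=-Yf(T)
\end{array}
\right.\qquad\mbox{in }\RR\times\RR .
\end{equation}
Here $\Lambda>0$ is the inverse of the Lewis number, and for some ignition temperature $\theta\in(0,1)$ the reaction rate satisfies
\begin{equation}\label{eq:f}
\left\{
\begin{array}{l}
f:[0,\infty)\to[0,\infty)\mbox{ is locally Lipschitz,}\\[3pt]
f=0\mbox{ on }[0,\theta],\qquad f>0\mbox{ on }(\theta,\infty).
\end{array}
\right.
\end{equation}
Throughout the paper,
$$\alpha\in(1/2,1),\qquad \gamma=2\alpha-1,\qquad L=(-\partial_{xx})^\alpha .$$
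Thus $L$ is the Fourier multiplier $|\xi|^{2\alpha}$, and for a constant $c_\alpha>0$,
$$Lu(x)=c_\alpha\,\mathrm{PV}\!\int_\RR\frac{u(x)-u(y)}{|x-y|^{1+2\alpha}}\,dy .$$

We look for solutions of \eqref{eq:sys} that depend only on $x+ct$. A \emph{front} consists of a speed $c>0$ and nonnegative functions $T,Y\in C^2_b(\RR)$, with $T\not\equiv0$, such that
\begin{equation}\label{eq:TW}
\left\{
\begin{array}{l}
LT+c\,T'=Yf(T)\\[3pt]
\Lambda LY+c\,Y'=-Yf(T)\\[3pt]
T(-\infty)=0,\qquad Y(-\infty)=1 .
\end{array}
\right.
\end{equation}
The front is \emph{complete} if it burns all the fuel, that is, if $Y(+\infty)=0$ and $T(+\infty)=1$. The value $1$ is the adiabatic temperature.
\medskip

For ordinary diffusion ($\alpha=1$), Berestycki, Nicolaenko and Scheurer \cite{BNS} proved that complete fronts exist for every Lewis number and every $\theta\in(0,1)$. They also justified the asymptotics of Zeldovich and Frank-Kamenetskii: at high activation energy, the reaction concentrates at a point where $T=1$, and the speed is determined by the values of $f$ near $1$.

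For fractional diffusion, the known results on ignition fronts concern the case $\Lambda=1$, in which $Y=1-T$ and \eqref{eq:TW} is a scalar equation with a comparison principle. Mellet, Roquejoffre and Sire \cite{MRS} constructed the front for all $\alpha\in(1/2,1)$ and all $\theta$, and estimated its tail. Gui and Huan \cite{GH} showed that there is none for $\alpha\le1/2$. Propagation in that range is studied in \cite{BCL,CGZ,ZZ}. For $\Lambda\neq1$, La, Roquejoffre and Ryzhik \cite{LRR} obtained uniform bounds for the Cauchy problem, but we know of no result on fronts.

We show that the classical theory does not carry over to \eqref{eq:sys}. When the Lewis number is less than one there is a flammability limit, although the model has no heat loss. Set
\begin{equation}\label{eq:rho}
\rho_\pm(s)=\frac{\sin\pi\alpha}{\pi}\,\frac{s^{\gamma-1}}{1\mp2s^\gamma\cos\pi\alpha+s^{2\gamma}}
\end{equation}
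and
\begin{equation}\label{eq:Theta}
\Theta=\Theta(\alpha,\Lambda)=\int_0^\infty\exp\Big(-\gamma\int_0^\infty\log\Big(1+\Lambda^{1/\gamma}\frac st\Big)\rho_+(t)\,dt\Big)\rho_-(s)\,ds .
\end{equation}
We will see that $\Theta$ is continuous and strictly decreasing in $\Lambda$, equals $1$ at $\Lambda=1$, and tends to $0$ as $\Lambda\to\infty$. For fixed $\Lambda>1$, it tends to $1$ as $\alpha\to1$ and to the Lewis number $1/\Lambda$ as $\alpha\to1/2$.

Our main results are the next two theorems.

\begin{theorem}\label{thm:exist}
Let $f$ satisfy \eqref{eq:f} with $\theta<\Theta(\alpha,\Lambda)$, which is no restriction if $\Lambda\le1$. Then there exists a front. Moreover:
\begin{itemize}
\item[(i)] If $\Lambda\ge1$, every front is complete.
\item[(ii)] If $\Lambda<1$ and $f$ is nondecreasing and constant on $[1,\infty)$, there exists a complete front such that $Y'<0$ everywhere and $T'>0$ wherever $T\le1$.
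\end{itemize}
\end{theorem}

We call $f$ \emph{$\eps$-steep} if it is nondecreasing on $[0,1-\eps]$ and
$$\int_0^uf\le\eps f(u)\qquad\mbox{for }0\le u\le1-\eps .$$
The model case is the Arrhenius type rate with activation energy $1/\eps$,
\begin{equation}\label{eq:arr}
f_\eps(u)=(u-\theta)_+\,e^{(u-1)/\eps}.
\end{equation}

\begin{theorem}\label{thm:non}
Let $\Lambda>1$, so that $\Theta<1$, and let $f$ satisfy \eqref{eq:f}.
\begin{itemize}
\item[(i)] If $\theta\ge\Theta$, there is no front with $Y$ nonincreasing.
\item[(ii)] For every $\delta>0$ there is $\eps=\eps(\alpha,\Lambda,\delta)>0$ such that, if $\theta\ge\Theta+\delta$ and $f$ is $\eps$-steep, there is no front at all.
\item[(iii)] There is $\theta_1=\theta_1(\alpha,\Lambda)<1$ such that, if $\theta\ge\theta_1$, there is no front at all, whatever $f$ is.
\end{itemize}
\end{theorem}

So each $\theta\in(0,1)$ has a critical Lewis number in $(0,1)$, given by $\Theta(\alpha,\Lambda)=\theta$. Above it, every rate with ignition temperature $\theta$ has a front. Below it, the rate \eqref{eq:arr} has none when $\eps$ is small. The reason is that fuel can jump over the leading edge of the flame and release its heat too far behind to help ignition.

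The number $\Theta$ also governs the fronts that do exist. In Lemma \ref{lem:mu} we construct a pair $(T_*,Y_*)$, depending only on $\alpha$ and $\Lambda$, such that $Y_*$ vanishes exactly on $[0,\infty)$ and $T_*(0)=\Theta$.

\begin{theorem}\label{thm:hae}
Let $\Lambda>1$ and $\theta<\Theta$. Let $f_n$ satisfy \eqref{eq:f} and be $\eps_n$-steep, with $\eps_n\to0$, and let $(T_n,Y_n,c_n)$ be any corresponding fronts. Then, after translations,
$$(T_n,Y_n)(c_n^{-1/\gamma}x)\longrightarrow(T_*,Y_*)(x)\qquad\mbox{uniformly on }\RR .$$
Moreover, if $0\le u<\Theta<v<1$, then $f_n(u)\le c_n^{2\alpha/\gamma}\le f_n(v)$ for large $n$. In particular, the speeds for \eqref{eq:arr} satisfy
$$\lim_{\eps\to0}\eps\log c_\eps=-\frac{2\alpha-1}{2\alpha}\,(1-\Theta).$$
\end{theorem}

These speeds are exponentially small, whereas for $\alpha=1$ they are of order $\eps$ for every Lewis number. Finally, we determine the tails. For $\Lambda=1$, this sharpens the estimates of \cite{MRS}.

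\begin{theorem}\label{thm:asymp}
Let $a=\Gamma(\gamma)\sin(\pi\alpha)/\pi$. Every complete front satisfies
$$T(x)\sim\frac{a}{c|x|^{\gamma}},\qquad T'(x)\sim\frac{\gamma a}{c|x|^{2\alpha}},\qquad 1-Y(x)\sim\frac{\Lambda a}{c|x|^\gamma}$$
as $x\to-\infty$, and
$$T(x)=1+\frac{(1-\Lambda)a}{c\,x^\gamma}+o(x^{-\gamma}),\qquad Y(x)=O(x^{-2\alpha})$$
as $x\to+\infty$. In particular, if $\Lambda<1$ the temperature overshoots its adiabatic value.
\end{theorem}

Some questions remain open. For $\Lambda<1$ and general $f$, we do not know whether the front can be chosen complete. For $\Theta\le\theta<\theta_1$, fronts with non monotone $Y$ are excluded only under the assumptions of Theorem \ref{thm:non}(ii). We do not address uniqueness or stability.
\medskip

The existence proof has the outline used in \cite{BNS,MRS}: we truncate, bound the speed from both sides, and pass to the limit. But \eqref{eq:TW} has neither the ODE structure used in \cite{BNS} nor the comparison principle used in \cite{MRS}. Our substitute is the identity
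$$(T+\Lambda Y)'=(\Lambda-1)\,\M_\Lambda T=-(\Lambda-1)\,\M Y,$$
where $\M$ and $\M_\Lambda$ are non local operators of order $2-2\alpha$ with positive kernels. They obey a maximum principle even though the system does not. The positivity of these kernels and the Wiener--Hopf factorization behind \eqref{eq:Theta} are instances of the theory of L\'evy processes with completely monotone jumps, due to Rogers \cite{Ro} and Kwa\'snicki \cite{Kw}. We prove directly the cases that we need.

\section{Reduction to an integral equation}

We write $\hat u(\xi)=\int e^{-i\xi x}u(x)\,dx$ and denote the total mass of a measure $R$ by $|R|$. We fix smooth mollifiers $\vphi_r=r^{-1}\vphi_1(\cdot/r)\ge0$ supported in $[-r,r]$. The operator $L$ acts on bounded functions by duality. For $x\ge0$, define
\begin{equation}\label{eq:G}
G(-x)=\int_0^\infty e^{-sx}\rho_-(s)\,ds,\qquad G(x)=1+\int_0^\infty e^{-sx}\rho_+(s)\,ds .
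\end{equation}
Set $\ell=\Lambda^{1/\gamma}$ and $G_\Lambda(x)=G(x/\ell)$. In this section we prove the following proposition and introduce the profile $(T_*,Y_*)$.

\begin{proposition}\label{prop:int}
Let $c>0$ and $\kappa=c^{-2\alpha/\gamma}$. The functions $T(c^{1/\gamma}x)$ and $Y(c^{1/\gamma}x)$ form a front of speed $c$ if and only if there is a nonnegative $R\in L^1(\RR)$, $R\ne0$, such that
\begin{equation}\label{eq:int}
T=G*R,\qquad Y=1-G_\Lambda*R,\qquad R=\kappa\,Yf(T).
\end{equation}
In that case $0\le Y\le1$ and $T(+\infty)=1-Y(+\infty)=|R|\le1$.
\end{proposition}

We call a solution of \eqref{eq:int} \emph{normalized} if $0$ is the first point where $T=\theta$. Then $R$ vanishes on $(-\infty,0]$.

\subsection{The Green function}
Away from the origin, let $g=G'$, $J=G''$, $g_\Lambda=G_\Lambda'$ and $J_\Lambda=G_\Lambda''$. We need two lemmas.

\begin{lemma}\label{lem:inv}
Let $\psi$ be continuous on $\{\re\xi\ge0\}$ and holomorphic in the interior. Assume that $|\psi(\xi)|\le C(1+|\xi|)^{-\gamma}$ and that $\im\psi(\pm is)=O(s^\gamma)$ as $s\downarrow0$. Then the function
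$$K(\pm x)=\mp\frac1\pi\int_0^\infty e^{-sx}\,\im\psi(\pm is)\,ds\qquad(x>0)$$
is integrable, and $\hat K(\xi)=\psi(\xi)$ for $\xi>0$.
\end{lemma}

\begin{lemma}\label{lem:G}
The function $G$ has the following properties.
\begin{itemize}
\item[(i)] It is continuous, increases from $0$ to $\alpha/\gamma$ on $(-\infty,0]$, and decreases from $\alpha/\gamma$ to $1$ on $[0,\infty)$. Moreover $J>0$.
\item[(ii)] The function $\sigma(z)=g(z)+g(-z)$ is positive and decreasing for $z>0$.
\item[(iii)] We have $|g(z)|\le C|z|^{\gamma-1}$ and $J(z)\le C|z|^{\gamma-2}$ for $z\neq0$, and $J(z)\ge C^{-1}|z|^{\gamma-2}$ for $0<|z|\le1$. As $x\to+\infty$,
$$G(-x)\sim G(x)-1\sim ax^{-\gamma},\qquad |g(\pm x)|\sim\gamma a\,x^{-1-\gamma}.$$
\item[(iv)] For every $\Lambda>0$, we have $\hat g_\Lambda(\xi)=(1-i\Lambda\xi^\gamma)^{-1}$ for $\xi>0$, and $(\Lambda L+\partial_x)G_\Lambda=\delta_0$.
\end{itemize}
\end{lemma}

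\begin{proof}[Proof of Lemma \ref{lem:inv}]
Since $\int_0^\infty|\im\psi(\pm is)|\,ds/s<\infty$, the function $K$ is integrable. Extend $\psi$ to $\xi<0$ by $\psi(\xi)=\overline{\psi(-\xi)}$. At $\pm x$, its inverse Fourier transform is $\frac1\pi\re\int_0^\infty e^{\pm i\xi x}\psi(\xi)\,d\xi$. By Jordan's lemma, this integral converges locally uniformly in $x>0$ and the path can be turned to $\xi=\pm is$, which gives $K(\pm x)$. Hence $\hat K-\psi$ is the Fourier transform of a distribution supported at $0$. It is thus a polynomial, and it vanishes because it tends to $0$ at infinity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:G}]
Substitute $u=s^\gamma$ and use
$$\int_0^\infty\frac{du}{1+2u\cos\phi+u^2}=\frac{\phi}{\sin\phi}\qquad(0<\phi<\pi).$$
This gives $\int\rho_-=\alpha/\gamma$ and $\int\rho_+=(1-\alpha)/\gamma$. So the two formulas in \eqref{eq:G} agree at $0$, and (i) follows. Since $\cos\pi\alpha<0$, we have $\rho_->\rho_+$, which gives (ii). The functions $\rho_\pm$ are comparable to $\min(s^{\gamma-1},s^{-\gamma-1})$ and are equivalent to $\frac{\sin\pi\alpha}\pi s^{\gamma-1}$ at $0$. This gives (iii).

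By scaling, it is enough to prove (iv) for $\Lambda=1$. The function $\psi(\xi)=(1-i\xi^\gamma)^{-1}$ satisfies $\im\psi(\pm is)=\pi s\rho_\pm(s)$, so Lemma \ref{lem:inv} gives $\hat g=\psi$ for $\xi>0$. In other words $\hat g=i\xi/(|\xi|^{2\alpha}+i\xi)$, so that $(L+\partial_x)G-\delta_0$ is a constant. For a test function $\chi$, the action of this distribution on $\chi(\cdot/r)$ stays bounded as $r\to\infty$. Hence the constant is zero.
\end{proof}

In particular $g_\Lambda\in L^1$ and $\int g_\Lambda=1$. We define
$$\M_\Lambda u(x)=\int_\RR\big(u(x)-u(x-z)\big)J_\Lambda(z)\,dz,\qquad \M=\M_1 .$$
Integrating by parts on each half line, with the help of (iii), we find
\begin{equation}\label{eq:M}
\M_\Lambda u=-(g_\Lambda*u)'\qquad\mbox{for }u\in C^1_b(\RR).
\end{equation}

To a finite nonnegative measure $R$ and a constant $m_0\ge0$ we associate
\begin{equation}\label{eq:pot}
T=m_0+G*R,\qquad Z=m_0+G_\Lambda*R,\qquad Y=1-Z .
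\end{equation}

\begin{lemma}\label{lem:pot}
The functions \eqref{eq:pot} have the following properties.
\begin{itemize}
\item[(i)] $T$ and $Z$ are uniformly continuous, and tend to $m_0$ at $-\infty$ and to $m_0+|R|$ at $+\infty$. We have $T\le Z$ if $\Lambda\ge1$, and $T\ge Z$ if $\Lambda\le1$.
\item[(ii)] We have $g*Z=g_\Lambda*T$ and
\begin{equation}\label{eq:TZ}
T=\Lambda Z+(1-\Lambda)\,g*Z,\qquad 1-T=\Lambda Y+(1-\Lambda)\,g*Y .
\end{equation}
\item[(iii)] If $R\neq0$, then $Z''>0$ outside $\supp R$. If $m_0=0$ and $R$ vanishes on $\{Z>1\}$, then $Z\le1$ everywhere.
\item[(iv)] Let $R_n$ be nonnegative measures of bounded mass. Along a subsequence, $R_n$ converges vaguely to some $R$, and $(G*R_n,G_\Lambda*R_n)$ converges locally uniformly to a pair $(T,Z)$ of the form \eqref{eq:pot}. If all the $R_n$ are carried by $[0,\infty)$, then $m_0=0$.
\end{itemize}
\end{lemma}

\begin{proof}
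Part (i) follows from Lemma \ref{lem:G}(i). Lemma \ref{lem:G}(iv) gives $g-\Lambda g_\Lambda=(1-\Lambda)\,g*g_\Lambda$. The primitive of $g*g_\Lambda$ vanishing at $-\infty$ is $g*G_\Lambda=g_\Lambda*G$. So we obtain (ii) by integrating and convolving with $R$.

The first claim in (iii) holds because $J_\Lambda>0$. For the second, a component of $\{Z>1\}$ would have a finite left endpoint, where $Z=1$. By convexity, $Z$ could then neither return to $1$ nor stay bounded.

For (iv), extract a weak limit of $R_n$ on $[-\infty,+\infty]$ and call $m_0$ its mass at $-\infty$. The function $y\mapsto G_\Lambda(x-y)$ is continuous on this compact space, with values $1$ at $-\infty$ and $0$ at $+\infty$. This gives pointwise convergence, and the sequences are equicontinuous.
\end{proof}

\subsection{Proof of Proposition \ref{prop:int}}
The change of variables turns the equations \eqref{eq:TW} into
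$$LT+T'=R,\qquad \Lambda LY+Y'=-R,\qquad R=\kappa Yf(T).$$
Consider a front. Then $R\ge0$. Testing the first equation against cutoffs $\chi(\cdot/r)$ and letting $r\to\infty$ shows that $R\in L^1$. The function $T-G*R$ is a bounded solution of $Lu+u'=0$. The symbol vanishes only at $0$, so $\hat u$ is supported at $0$ and $u$ is constant. Its limit at $-\infty$ is $0$. The same argument applies to $1-Y-G_\Lambda*R$, and $R\ne0$ because $T\not\equiv0$.

Conversely, assume \eqref{eq:int}. Since $R\ge0$, it vanishes where $Y<0$. Lemma \ref{lem:pot} then gives $Y\ge0$ and $|R|\le1$. The function $R$ is bounded, hence so are $T'=g*R$ and $Y'$. Therefore $R$ is Lipschitz, and $T''=g*R'$ and $Y''$ are bounded and continuous. The equations follow from Lemma \ref{lem:G}(iv). \qed

\subsection{Construction of the limiting profile}
The next lemma describes a flame which burns instantly all the fuel that lands in $[0,\infty)$. The lemma after it shows that this flame is extremal in two opposite ways.

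\begin{lemma}\label{lem:mu}
There is a probability measure $\mu$ on $(0,\infty)$ such that the functions
$$T_*=G*\mu,\qquad Z_*=G_\Lambda*\mu,\qquad Y_*=1-Z_*$$
satisfy $Y_*=0$ on $[0,\infty)$ and $T_*(0)=\Theta$. Both $T_*$ and $Z_*$ are strictly increasing on $(-\infty,0]$. The function $\Lambda\mapsto\Theta$ is continuous and strictly decreasing, equals $1$ at $\Lambda=1$, and tends to $0$ at infinity.
\end{lemma}

\begin{lemma}\label{lem:comp}
Let $T$ and $Z$ be given by \eqref{eq:pot}.
\begin{itemize}
\item[(i)] If $Z=1$ on $[0,\infty)$, then $T(0)\ge\min(1,\Theta)$. If in addition $m_0=0$ and $R$ is carried by $[0,\infty)$, then $R=\mu$.
\item[(ii)] If $m_0=0$, $R$ is carried by $(0,\infty)$, $|R|\le1$ and $Z$ is nondecreasing, then $T(0)\le\Theta$, with equality only if $R=\mu$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:mu}]
We use the L\'evy--Khintchine formula \cite[Chapter III]{Be}: if a measure $\Pi$ on $(0,\infty)$ integrates $\min(1,y)$, then $\exp(-\int(1-e^{-sy})\,\Pi(dy))$, $\re s\ge0$, is the Laplace transform of a probability measure on $[0,\infty)$.

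Let $\mu_1$ be the measure obtained from $\Pi=\gamma(G(y)-1)\,dy/y$. Let $\nu$ be the reflection to $(-\infty,0]$ of the one obtained from $\Pi=\gamma G(-y)\,dy/y$. Then $\hat\nu/\hat\mu_1=e^P$, where
$$P(\xi)=\gamma\int_\RR(1-e^{-i\xi y})\big(G(y)-\one_{y>0}\big)\frac{dy}y .$$
The function $G-\one_{y>0}$ tends monotonically to $0$ at both ends. So the differentiated integral converges locally uniformly in $\xi>0$, and
$$P'(\xi)=i\gamma\int_\RR e^{-i\xi y}\big(G(y)-\one_{y>0}\big)\,dy=\frac\gamma\xi\big(\hat g(\xi)-1\big)=\frac{\hat g'(\xi)}{\hat g(\xi)} .$$
Since $e^{P(0)}=\hat g(0)=1$, we get $g*\mu_1=\nu$. Hence $G*\mu_1=1$ on $[0,\infty)$.

Let $\mu$ be the image of $\mu_1$ under $y\mapsto\ell y$. Then $Z_*(x)=(G*\mu_1)(x/\ell)=1$ for $x\ge0$. By \eqref{eq:G} and Frullani's integral,
$$\int e^{-sy}\mu_1(dy)=\exp\Big(-\gamma\int_0^\infty\log\Big(1+\frac st\Big)\rho_+(t)\,dt\Big).$$
Letting $s\to\infty$ shows that $\mu_1(\{0\})=0$. Using \eqref{eq:G} again,
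$$T_*(0)=\int G(-\Lambda^{1/\gamma}y)\,\mu_1(dy)=\Theta .$$
The remaining claims follow from this formula and Lemma \ref{lem:G}(i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
(i) The function $w=Z-Z_*$ is uniformly continuous, vanishes on $[0,\infty)$, and tends to $m_0\ge0$ at $-\infty$. Suppose that $\inf w<0$. For small $r$, the nonconstant function $w_r=w*\vphi_r$ attains its global minimum at some $x<-r$. Then
$$0>\Lambda Lw_r(x)+w_r'(x)=(R-\mu)*\vphi_r(x)=R*\vphi_r(x)\ge0,$$
which is absurd. So $w\ge0$. If $\Lambda\ge1$, then \eqref{eq:TZ} gives
$$T(0)-\Theta=(1-\Lambda)\int_0^\infty g(z)\,w(-z)\,dz\ge0,$$
because $g<0$ on $(0,\infty)$. If $\Lambda\le1$, then $T(0)\ge Z(0)=1$. Under the additional assumptions, the same argument applies to $-w$. Hence $Z=Z_*$ and $R=\mu$.

(ii) Now let $w(x)=(R-\mu)((-\infty,x])$, so that $Z-Z_*=g_\Lambda*w$ and $T-T_*=g*w$. This function is right continuous, vanishes on $(-\infty,0]$, and has $w(+\infty)\le0$. Suppose that it is positive somewhere. For small $r$, the function $w_r=w*\vphi_r$ attains a positive global maximum at some $x>r$. By \eqref{eq:M},
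$$0<\M_\Lambda w_r(x)=-\big((Z-Z_*)*\vphi_r\big)'(x)=-(Z*\vphi_r)'(x)\le0,$$
which is again absurd. So $w\le0$, and $T(0)-\Theta=\int_0^\infty g(-y)w(y)\,dy\le0$. Equality forces $w=0$.
\end{proof}

\section{Truncation of the reaction zone}

We switch the reaction off to the left of $0$ and force it to the right of some $b\ge0$. Two versions of the problem are treated together: for $x>0$, the symbol $T^\sharp(x)$ stands either for $T(x)$ or for $\max_{[0,x]}T$. Put
$$k_b[T](x)=\left\{
\begin{array}{ll}
0&\mbox{if }x\le0\\
f(T^\sharp(x))&\mbox{if }0<x\le b\\
1&\mbox{if }x>b,
\end{array}\right.$$
and consider, for nonnegative $R\in L^1(\RR)$, the problem
\begin{equation}\label{eq:trunc}
T=G*R,\qquad Y=1-G_\Lambda*R,\qquad R=\kappa\,Y\,k_b[T].
\end{equation}

\begin{proposition}\label{prop:trunc}
Let $f$ satisfy \eqref{eq:f} with $\theta<\Theta$. There are $0<\kappa_0<\kappa_1$ such that, for every $b\ge0$, problem \eqref{eq:trunc} has a solution with $\kappa\in[\kappa_0,\kappa_1]$ and $T(0)=\theta$.
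\end{proposition}

The condition $\theta<\Theta$ enters through the following bounds on the speed. We set $M=\max(1,\max_{[0,2\alpha/\gamma]}f)$.

\begin{lemma}\label{lem:speed}
If $\theta<\Theta$, there are $0<\kappa_0<\kappa_1$, independent of $b$, such that every solution of \eqref{eq:trunc} satisfies:
\begin{enumerate}
\item $T(0)<\theta$ if $\kappa\le\kappa_0$,
\item $T(0)>\theta$ if $\kappa\ge\kappa_1$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:speed}]
By Lemma \ref{lem:pot}(iii), $0\le Y\le1$. Since $Y$ is integrable on $(b,\infty)$ and tends to $1-|R|$, we have $|R|=1$. In particular $T\le\alpha/\gamma$ and $T(+\infty)=1$. For every $D>0$,
$$T(0)=\int_0^\infty G(-y)R(y)\,dy\le\frac\alpha\gamma\,\kappa MD+G(-D).$$
Taking $D$ large and then $\kappa_0$ small proves (1).

If (2) fails, there are solutions, for some $b_n$, with $\kappa_n\to\infty$ and $T_n(0)\le\theta$. Fix $\theta'$ with $\theta<\theta'<\min(1,\Theta)$, and let $x_n>0$ be the last point where $T_n=\theta'$. On $(x_n,\infty)$ we have $\theta'\le T_n^\sharp\le\alpha/\gamma$. So $k_{b_n}[T_n]\ge f_0$ there, with $f_0>0$ independent of $n$, and
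$$\int_{x_n}^\infty Y_n\le\frac1{\kappa_nf_0}\longrightarrow0 .$$
Apply Lemma \ref{lem:pot}(iv) to $R_n(x_n+\cdot)$. The limit satisfies $Z=1$ on $[0,\infty)$ and $T(0)=\theta'$. This contradicts Lemma \ref{lem:comp}(i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trunc}]
Let $\mathcal K$ be the set of functions $R$ that vanish on $(-\infty,0)$ and satisfy $0\le R\le\kappa_1M$ and $|R|\le2$. It is convex and weak-$*$ compact in $L^\infty$. Given $(R,\kappa)\in\mathcal K\times[\kappa_0,\kappa_1]$, let $T=G*R$ and $Z=G_\Lambda*R$. Set
$$\tilde R(x)=\frac d{dx}\min\Big(2,\ \kappa\int_0^x(1-Z)_+\,k_b[T]\Big),$$
and let $\tilde\kappa$ be the point of $[\kappa_0,\kappa_1]$ closest to $\kappa+\theta-T(0)$. By Lemma \ref{lem:pot}(iv), $(R,\kappa)\mapsto(\tilde R,\tilde\kappa)$ is a continuous map of $\mathcal K\times[\kappa_0,\kappa_1]$ into itself. The Schauder--Tychonoff theorem gives a fixed point.

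At the fixed point, $R$ vanishes on $\{Z>1\}$. Thus $Z\le1$ and $|R|\le1$. So neither the positive part nor the cutoff at $2$ is active, and \eqref{eq:trunc} holds. By Lemma \ref{lem:speed}, $\kappa=\kappa_0$ would give $\tilde\kappa>\kappa_0$, and $\kappa=\kappa_1$ would give $\tilde\kappa<\kappa_1$. Hence $\kappa_0<\kappa<\kappa_1$, which implies $T(0)=\theta$.
\end{proof}

\section{Proof of Theorem \ref{thm:exist}}

Let $b\to\infty$ in Proposition \ref{prop:trunc}. By Lemma \ref{lem:pot}(iv), we obtain $\kappa\in[\kappa_0,\kappa_1]$ and a nonnegative $R\in L^1$ such that $T=G*R$ and $Y=1-G_\Lambda*R\ge0$ satisfy
\begin{equation}\label{eq:limit}
R=\kappa\,Yf(T^\sharp)\,\one_{x>0},\qquad T(0)=\theta .
\end{equation}
In particular $R\ne0$. Since $G$ increases on $(-\infty,0]$, we have $T<\theta$ on $(-\infty,0)$. With the choice $T^\sharp=T$, this is a solution of \eqref{eq:int}, so a front exists.

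\subsection{The case $\Lambda\ge1$}
Consider any solution of \eqref{eq:int}. Set $\beta=1-1/\Lambda\ge0$ and
$$F(u)=\kappa\int_0^uf,\qquad \Phi(u)=\int_0^uF,\qquad E=YF(T)+\frac1\Lambda\Phi(T).$$
By Lemma \ref{lem:pot}(ii) and \eqref{eq:M}, $T'+\Lambda Y'=(\Lambda-1)\M_\Lambda T$. Therefore
\begin{equation}\label{eq:E}
E'=RT'+\beta F(T)\,\M_\Lambda T .
\end{equation}
Since $\Phi$ is convex, we also have
\begin{equation}\label{eq:convex}
F(u)(u-v)\ge\Phi(u)-\Phi(v).
\end{equation}
As in the inequality of C\'ordoba and C\'ordoba \cite{CC}, this yields
$$F(T)\,\M_\Lambda T\ge\M_\Lambda\Phi(T)=-\big(g_\Lambda*\Phi(T)\big)'.$$
Hence $(E+\beta\,g_\Lambda*\Phi(T))'\ge RT'$. We integrate over $\RR$ and use $T'=g*R$. With $m=|R|=T(+\infty)$, we obtain
$$(1-m)F(m)+\Phi(m)\ge\iint_{x<y}\sigma(y-x)R(x)R(y)\,dx\,dy>0 .$$
So $m>\theta$. The integrable function $R$ tends to $\kappa(1-m)f(m)$ at $+\infty$, and therefore $m=1$. This proves (i).

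\subsection{The case $\Lambda<1$}
Here we rely on the following monotonicity property.

\begin{lemma}\label{lem:mono}
Let $\Lambda>0$, and let $k$ be bounded, nondecreasing and zero on $(-\infty,0]$. Assume that $R\in L^1$, $R\neq0$ and $R=kY$, where $Y=1-G_\Lambda*R\ge0$. Let $T=G*R$. Then $Y'<0$ everywhere. If $\Lambda<1$, then $T'>0$ wherever $T\le1$.
\end{lemma}

Assume the lemma, and let $f$ be as in (ii). Take the solution of \eqref{eq:limit} with $T^\sharp(x)=\max_{[0,x]}T$. The function $k=\kappa f(T^\sharp)\one_{x>0}$ is nondecreasing and not identically zero. Hence $Y$ is integrable at $+\infty$, and $|R|=1$. By the lemma, $\min(T,1)$ is nondecreasing, so $\min(T^\sharp,1)=\min(T,1)$ on $(0,\infty)$. Since $f$ is constant on $[1,\infty)$, we get $f(T^\sharp)=f(T)$. Thus \eqref{eq:int} holds, and Theorem \ref{thm:exist} follows.

\begin{proof}[Proof of Lemma \ref{lem:mono}]
Fix $x$ and let $q=k(x)$. If $q=0$, then $R$ vanishes to the left of $x$, and both claims follow from Lemma \ref{lem:G}(i). Assume $q>0$, and let $S=(q-k)Y$. This function is bounded, nonnegative to the left of $x$, nonpositive to the right of $x$, and positive near $-\infty$. Moreover
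$$\Lambda LY+Y'+qY=S .$$

For $\re\xi\ge0$, let $A=\xi^{2\alpha}+i\xi$ and $B=\Lambda\xi^{2\alpha}+i\xi$. When $\xi\ne0$, the quotients $A/\xi$, $B/\xi$ and $(B+q)/\xi$ have positive real part. Lemma \ref{lem:inv} thus gives real functions $U,V\in L^1$ such that, for $\xi>0$,
$$\hat U=\frac1{B+q},\qquad \hat V=\frac B{A(B+q)}=\big(\Lambda+(1-\Lambda)\hat g\big)\hat U .$$
We use the same formulas to extend $\hat U$ and $\hat V$ to $\re\xi\ge0$. The argument of Proposition \ref{prop:int} shows that $Y=U*S$, and then $1-T=V*S$ by \eqref{eq:TZ}.

We have $1/\hat V=A+qA\bar B/|B|^2$. At $\xi=\pm is$,
$$\im A=\pm s^{2\alpha}\sin\pi\alpha,\qquad \im(A\bar B)=-(1-\Lambda)s^{1+2\alpha}\sin\pi\alpha .$$
So for $z>0$, Lemma \ref{lem:inv} gives
\begin{align}
U(\pm z)&=\frac{\sin\pi\alpha}\pi\int_0^\infty e^{-sz}\,\Lambda s^{2\alpha}\,|\hat U(\pm is)|^2\,ds,\nonumber\\
V(\pm z)&=\frac{\sin\pi\alpha}\pi\int_0^\infty e^{-sz}s^{2\alpha}\,|\hat V(\pm is)|^2\Big(1\mp\frac{q(1-\Lambda)s}{|B(\pm is)|^2}\Big)ds .\label{eq:V}
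\end{align}
Both $\hat U$ and $\hat V$ are $O((1+|\xi|)^{-2\alpha})$, and $2\alpha>1$. Hence $U$ and $V$ are continuous and have integrable derivatives.

The first formula shows that $zU'(z)<0$ for $z\neq0$. Therefore
$$Y'(x)=\int U'(z)S(x-z)\,dz<0 .$$
Now let $\Lambda<1$. Since $\cos\pi\alpha<0$, the function
$$|B(is)|^2/s=s\,(1-2\Lambda s^\gamma\cos\pi\alpha+\Lambda^2s^{2\gamma})$$
increases from $0$ to $\infty$. So, for the upper sign, the last factor in \eqref{eq:V} has the sign of $s-\lambda$ for some $\lambda>0$. It follows that $V'+\lambda V<0$ on $(0,\infty)$. For the lower sign this factor is positive, so $V'+\lambda V>0$ on $(-\infty,0)$. We conclude that
$$T'(x)-\lambda\big(1-T(x)\big)=-\int(V'+\lambda V)(z)\,S(x-z)\,dz>0,$$
which proves the lemma.
\end{proof}

\section{Proof of Theorems \ref{thm:non} and \ref{thm:hae}}

In this section $\Lambda>1$, so every solution of \eqref{eq:int} satisfies $T\le1-Y\le1$.

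\subsection{Monotone fronts}
Take a normalized solution of \eqref{eq:int} with $Y$ nonincreasing. Lemma \ref{lem:comp}(ii) gives $\theta=T(0)\le\Theta$. Equality would imply $R=\mu$. Then $Y=0$ on $[0,\infty)$, and so $R=\kappa Yf(T)=0$, which is false. This proves Theorem \ref{thm:non}(i).

\begin{remark}
For the stepwise rate $f=\one_{(\theta,\infty)}$, with fronts understood as solutions of \eqref{eq:int}, a front with $T$ and $Y$ monotone exists if and only if $\theta<\Theta$. The proof of necessity is the one above. For sufficiency, Proposition \ref{prop:trunc} with $b=0$ gives a solution of $R=\kappa Y\one_{x>0}$ with $T(0)=\theta$. By Lemma \ref{lem:mono}, $Y'<0$. In the proof of that lemma, for $x>0$, we have $S=\kappa Y\one_{(-\infty,0]}$, and \eqref{eq:V} gives $V'<0$ on $(0,\infty)$ because $\Lambda>1$. Hence $T'>0$ everywhere, and $R=\kappa Yf(T)$.
\end{remark}

\subsection{General fronts}
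The remaining statements come from the following proposition, in which no monotonicity is assumed.

\begin{proposition}\label{prop:steep}
Let $f_n$ satisfy \eqref{eq:f} with ignition temperatures $\theta_n\to\bar\theta\in(0,1]$, and be $\eps_n$-steep with $\eps_n\to0$. Let $(R_n,\kappa_n)$ be normalized solutions of \eqref{eq:int} for $f_n$. Then $\bar\theta\le\Theta$, and $R_n$ converges vaguely to $\mu(\cdot-x_0)$, where $x_0\ge0$ is defined by $T_*(-x_0)=\bar\theta$. Moreover, $\kappa_nf_n(u)$ tends to $0$ for $0\le u<\Theta$, and to $+\infty$ for $\Theta<u<1$.
\end{proposition}

Theorem \ref{thm:non}(ii) follows by contradiction. For (iii), take $\delta=(1-\Theta)/2$ in (ii), and note that every $f$ with $\theta\ge1-\eps$ is $\eps$-steep.

In Theorem \ref{thm:hae}, the limit $\mu(\cdot-x_0)$ has mass $1\ge|R_n|$, so the sequence $R_n$ is tight. Since $G$ and $G_\Lambda$ are bounded and uniformly continuous, the profiles converge uniformly on $\RR$. The bounds on the speed follow from $\kappa_n=c_n^{-2\alpha/\gamma}$.

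To prove the proposition, we need the identity $\M_\Lambda T=\M Z$ for limits that may not be differentiable.

\begin{lemma}\label{lem:point}
Let $T$ and $Z$ be given by \eqref{eq:pot}, and let $x$ be a point such that
\begin{equation}\label{eq:dini}
\int_{-1}^1|T(x+h)-T(x)|\,|h|^{\gamma-2}\,dh<\infty .
\end{equation}
Then $Z$ satisfies the same condition, and $\M_\Lambda T(x)=\M Z(x)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:point}]
We may take $x=0$. For $y\ne0$ we have
$$\int_{-1}^1|g_\Lambda(h-y)-g_\Lambda(-y)|\,|h|^{\gamma-2}\,dh\le C|y|^{\gamma-2}.$$
Indeed, for $|h|<|y|/2$ the difference is at most $C|h||y|^{\gamma-2}$. The rest of the range is empty unless $|y|\le2$, and it contributes at most $C|y|^{\gamma-2}\|g_\Lambda\|_{L^1}+C|y|^{2\gamma-2}$. Multiplying this estimate by $|T(y)-T(0)|$ and integrating in $y$, we see that $g_\Lambda*T$ satisfies \eqref{eq:dini}. Hence so does $\Lambda Z=T+(\Lambda-1)g_\Lambda*T$.

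The function $\M\vphi_r=-g*\vphi_r'$ has integral zero. It is bounded by $Cr^{\gamma-2}$ on $[-2r,2r]$ and equals $-J*\vphi_r$ outside. So $|\M\vphi_r(z)|\le C|z|^{\gamma-2}$ uniformly in $r$, and $\M\vphi_r\to-J$ pointwise away from $0$. By dominated convergence, as $r\to0$,
$$-(g*Z)*\vphi_r'(0)=\int\big(Z(-z)-Z(0)\big)\M\vphi_r(z)\,dz\longrightarrow\M Z(0).$$
In the same way, $-(g_\Lambda*T)*\vphi_r'(0)\to\M_\Lambda T(0)$. The lemma follows because $g*Z=g_\Lambda*T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:steep}]
The limits in the statement are uniquely determined, so we may pass to subsequences. By Lemma \ref{lem:pot}(iv), $R_n\to R$ vaguely and $(T_n,Y_n)\to(T,Y)$ locally uniformly. The limits are of the form \eqref{eq:pot} with $m_0=0$, and $T\le Z\le1$. Since $T(0)=\bar\theta>0$, we have $R\neq0$. Let $x_0=\min\supp R\ge0$ and $k_n=\kappa_nf_n$.
\medskip

\noindent{\bf Step 1: a threshold temperature.}
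We may assume that $k_n(u)$ converges in $[0,\infty]$ for every rational $u\in[0,1)$. If $u<v<1$, steepness gives $(v-u)k_n(u)\le\eps_nk_n(v)$ for large $n$. Hence there is $\tau\in[0,1]$ such that $k_n(u)\to0$ for $u<\tau$, and $k_n(u)\to\infty$ for $\tau<u<1$. We claim that
\begin{equation}\label{eq:tau}
T\ge\tau\mbox{ on }\supp R,\qquad T\le\tau\mbox{ on }(-\infty,b]\mbox{ whenever }Y(b)>0 .
\end{equation}

The first assertion holds because $R_n=Y_nk_n(T_n)$ tends to $0$ locally uniformly on $\{T<\tau\}$. Next, near a point where $Y>0$ and $T>\tau$ we would have $T<1$ and $R_n\to\infty$ uniformly, contradicting $|R_n|\le1$. So $Y=0$ on the open set $\{T>\tau\}$. There, \eqref{eq:TZ} gives $T=1+(\Lambda-1)g*Y$, and so
$$T'(x)=(\Lambda-1)\int J(x-y)Y(y)\,dy>0 .$$
A component of $\{T>\tau\}$ therefore has no finite right endpoint. This proves the second assertion.

In Steps 2 and 3 we show that $Y=0$ on $(x_0,\infty)$. Suppose instead that $Y>0$ on an interval $I=[b-2r,b+2r]\subset(x_0,\infty)$.
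\medskip

\noindent{\bf Step 2: the sign of the non local term.}
Write $\M_\Lambda=\M^{\le\delta}+\M^{>\delta}$, according to whether $|z|\le\delta$ or $|z|>\delta$ in the integral. For $0\le\eta<1$, the set
$$\Sigma_\eta=\{x\le b+2r:\ Y(x)\le\eta\}$$
is compact. We claim that there are $\delta\in(0,r)$ and $\eta>0$ such that
\begin{equation}\label{eq:sign}
\M^{>\delta}T>0\mbox{ on }\Sigma_\eta,\qquad \Sigma_\eta\cap I=\emptyset .
\end{equation}

Let $x\in\Sigma_0$, so that $x<b-2r$. The function $Z$ has a maximum at $x$, so $x\in\supp R$ by Lemma \ref{lem:pot}(iii). By \eqref{eq:tau}, $T\le\tau=T(x)$ on $[x-r,x+r]$. Thus $\M^{>\delta}T(x)$ is nondecreasing as $\delta$ decreases from $r$ to $0$. If \eqref{eq:dini} fails, its limit is $+\infty$, by the lower bound on $J$ in Lemma \ref{lem:G}(iii). If \eqref{eq:dini} holds, Lemma \ref{lem:point} shows that the limit is
$$\M Z(x)=\int Y(x-z)J(z)\,dz>0 .$$
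Each $\M^{>\delta}T$ is continuous. By compactness, a single $\delta$ gives $\M^{>\delta}T>0$ on $\Sigma_0$. Since the sets $\Sigma_\eta$ decrease to $\Sigma_0$, \eqref{eq:sign} holds for small $\eta$.
\medskip

\noindent{\bf Step 3: the energy identity.}
Let $F_n$, $\Phi_n$, $E_n$ be as in \eqref{eq:E}. The function $F_n(T_n)$ vanishes on $(-\infty,0]$, and
$$0\le\Phi_n(T_n)\le F_n(T_n),\qquad 0\le E_n\le2F_n(T_n).$$
Let $D=[0,b+2r]\setminus\Sigma_\eta$, which contains $I$. For large $n$, we have $Y_n\ge\eta/2$ and $T_n\le1-\eta/2$ on $D$. Steepness gives
\begin{equation}\label{eq:small}
\int_DF_n(T_n)\le\eps_n\int_Dk_n(T_n)\le\frac{2\eps_n}\eta\,|R_n|\longrightarrow0 .
\end{equation}

Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,b-r]$ and to $0$ on $[b+r,\infty)$. By \eqref{eq:E},
$$\int\zeta R_nT_n'=-\int\zeta'E_n-\beta\int\zeta F_n(T_n)\,\M^{\le\delta}T_n-\beta\int\zeta F_n(T_n)\,\M^{>\delta}T_n .$$
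The first integral on the right tends to $0$ by \eqref{eq:small}. By \eqref{eq:convex} and Fubini's theorem, the second is at least
$$\int\zeta\,\M^{\le\delta}\Phi_n(T_n)=\int\Phi_n(T_n(x))\int_{|z|\le\delta}\big(\zeta(x)-\zeta(x+z)\big)J_\Lambda(z)\,dz\,dx .$$
The inner integral is bounded and vanishes outside $I$, so this tends to $0$ as well. In the third integral, $\M^{>\delta}T_n$ is uniformly bounded and converges locally uniformly to $\M^{>\delta}T$. The contribution of $\Sigma_\eta$ is nonnegative for large $n$ by \eqref{eq:sign}, and that of $D$ tends to $0$ by \eqref{eq:small}. Hence
$$\limsup_{n\to\infty}\int\zeta R_nT_n'\le0 .$$

On the other hand, for $x<y$ we have $\zeta(x)\ge\zeta(y)$ and $g(x-y)>0$. By Lemma \ref{lem:G}(ii),
\begin{align*}
\int\zeta R_nT_n'&=\iint_{x<y}\big[\zeta(x)g(x-y)+\zeta(y)g(y-x)\big]R_n(x)R_n(y)\,dx\,dy\\
&\ge\iint_{x<y}\zeta(y)\,\sigma(y-x)R_n(x)R_n(y)\,dx\,dy\\
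&\ge\frac{\sigma(b)}2\Big(\int_0^{b-r}R_n\Big)^2 .
\end{align*}
The last expression has a positive lower limit because $x_0<b-r$. This is a contradiction.
\medskip

\noindent{\bf Step 4: conclusion.}
We have shown that $Y=0$ on $[x_0,\infty)$. By Lemma \ref{lem:comp}(i), $R=\mu(\cdot-x_0)$. Therefore $\bar\theta=T(0)=T_*(-x_0)\le\Theta$. Finally, $x_0\in\supp R$ and $Y>0$ to the left of $x_0$. So \eqref{eq:tau} gives $\tau=T(x_0)=\Theta$.
\end{proof}

\section{Asymptotic behavior}

It remains to prove Theorem \ref{thm:asymp} and the limits of $\Theta$ stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
By scaling, it is enough to prove the formulas with $c=1$ for a normalized solution of \eqref{eq:int} with $|R|=1$. For $x<0\le y$, the ratio $G(x-y)/G(x)$ is at most $1$ and tends to $1$ as $x\to-\infty$. The same is true of $g$ and $G_\Lambda$. Dominated convergence gives $T\sim G$, $T'\sim g$ and $1-Y\sim G_\Lambda$. The behavior at $-\infty$ now follows from Lemma \ref{lem:G}(iii).

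Since $T(+\infty)=1$, we have $\kappa f(T)\ge k_0>0$ on some half line $[x_1,\infty)$. Let $\psi$ be smooth and positive, equal to $1$ for $x\le0$ and to $x^{-2\alpha}$ for $x\ge2$. For large $x$, the region $y<x/2$ contributes $O(x^{-2\alpha})$ to $L\psi(x)$, and the region $y>x/2$ contributes $O(x^{-4\alpha})$. Hence $|L\psi|+|\psi'|\le C\psi$ on $\RR$. For large $r$, the function $\psi_r=\psi((\cdot-x_1)/r)$ therefore satisfies
$$(\Lambda L+\partial_x+k_0)(Y-\psi_r)\le0\qquad\mbox{on }[x_1,\infty).$$
The difference $Y-\psi_r$ is nonpositive on $(-\infty,x_1]$ and tends to $0$ at $+\infty$. By this inequality it has no positive global maximum. So $Y=O(x^{-2\alpha})$.

By \eqref{eq:TZ}, $T-1=-\Lambda Y+(\Lambda-1)\,g*Y$. In the integral $\int g(x-y)Y(y)\,dy$, the regions $0<y<x/2$ and $y>x/2$ both contribute $O(x^{-2\alpha})$. Since $Y(-\infty)=1$, the region $y<0$ contributes $(1+o(1))(1-G(x))$, which is equivalent to $-ax^{-\gamma}$. This gives the expansion of $T$.
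\end{proof}

\begin{proposition}[Asymptotic behavior of $\Theta$]
Let $\Lambda>1$. Then
$$\Lambda^{-(1-\alpha)/(2\alpha-1)}\le\Theta<1,$$
so that $\Theta\to1$ as $\alpha\to1$. Moreover $\Theta\to1/\Lambda$ as $\alpha\to1/2$.
\end{proposition}

\begin{proof}
For the lower bound, insert $\log(1+\ell s/t)\le\log\ell+\log(1+s/t)$ in \eqref{eq:Theta}, and use $\gamma\int\rho_+=1-\alpha$ and $\Theta(\alpha,1)=1$.

The substitutions $s^\gamma=\gamma w$ and $t^\gamma=\gamma\Lambda wr$ give
$$\Theta=\frac{\sin\pi\alpha}\pi\int_0^\infty\frac{e^{-Q(\Lambda w)}\,dw}{1+2\gamma w\cos\pi\alpha+\gamma^2w^2},$$
where $Q$ is the increasing function
$$Q(w)=\frac{\sin\pi\alpha}\pi\,w\int_0^\infty\frac{\gamma\log(1+r^{-1/\gamma})\,dr}{1-2\gamma wr\cos\pi\alpha+\gamma^2w^2r^2}.$$
As $\gamma\downarrow0$, the integrable function $\gamma\log(1+r^{-1/\gamma})$ decreases to $\log_+(1/r)$. Hence $Q(w)\to w/\pi$, and $Q(w)\ge C^{-1}\min(w,1/\gamma)$ with $C$ independent of small $\gamma$. So the region $\Lambda w>1/\gamma$ is negligible, and dominated convergence gives $\Theta\to\frac1\pi\int_0^\infty e^{-\Lambda w/\pi}\,dw=1/\Lambda$.
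\end{proof}

\end{document}
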